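\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\title[A dyadic estimate for residue currents]{A dyadic estimate for the residue current of a complete intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\debar}{\bar{\partial}}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\begin{abstract}
We give a short proof of two theorems of Samuelsson on complete intersections: the smoothly regularized residue integral is H\"older continuous on the closed first orthant, and the Mellin transform of the residue integral is holomorphic near the origin. Both follow, in every codimension, by summing one estimate over the regions where each defining function has a fixed order of magnitude. Apart from Hironaka's theorem, the proof is elementary.\\
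{\bf MSC}: 32A27; 32C30
\end{abstract}

\maketitle

\section{Introduction}

Let $f_1,\ldots,f_m$ be holomorphic functions on a complex manifold $X$ of dimension $n$, and for $J\subset\{1,\ldots,m\}$ put $V_J=\{f_j=0,\ j\in J\}$. We say that $f=(f_1,\ldots,f_m)$ defines a \emph{complete intersection} if
\begin{equation}\label{CI}
\codim V_J\geq |J|\quad\text{for every } J,
\end{equation}
where $V_J$ is allowed to be empty. If the common zero set $V_f=f^{-1}(0)$ has codimension $m$, then \eqref{CI} holds in a neighborhood of $V_f$. Indeed, each equation lowers the local dimension by at most one, and the local dimension is upper semicontinuous.

Coleff and Herrera, \cite{CH}, obtained the residue current of $f$ by integrating $\varphi/(f_1\cdots f_m)$ over the tubes $\{|f_j|^2=\epsilon_j,\ 1\le j\le m\}$ and letting $\epsilon\to0$ along special paths. Passare and Tsikh, \cite{PT}, showed that the unrestricted limit need not exist. Passare, \cite{P}, replaced the tubes by smooth cut-off functions. Let $\chi_j$ be smooth on $[0,\infty]$, meaning that $\chi_j(s)$ and $\chi_j(1/s)$ are both smooth on $[0,\infty)$, and assume that $\chi_j(0)=0$ and $\chi_j(\infty)=1$. For $I\subset\{1,\ldots,m\}$, a test form $\varphi\in\D_{n,n-|I|}(X)$, and $\epsilon\in(0,\infty)^m$, put
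\[
\I(\epsilon)=\int
\frac{\prod_{j\notin I}\chi_j(|f_j|^2/\epsilon_j)\,
\bigwedge_{j\in I}\debar\chi_j(|f_j|^2/\epsilon_j)}{f_1\cdots f_m}\wedge\varphi .
\]
This integral has a limit no matter how $\epsilon$ approaches the origin.

\begin{theorem}\label{holder}
If $f$ defines a complete intersection, then $\I$ extends to a H\"older continuous function on $[0,\infty)^m$.
\end{theorem}

Passare defines his products of principal value and residue currents from the limits of $\I$ along paths $\epsilon_j=s^{c_j}$, $s\to0$. By Theorem \ref{holder} all these limits equal $\I(0)$. Hence $\I(0)$ is the action of his current on $\varphi$. For $m=3$ and $I=\{2,3\}$ that current is denoted $PR^2[1/f]$.

One can also regularize with complex powers, as in \cite{BGY}. This leads to the Mellin transform
\[
\Gamma(\lambda)=\int
\frac{\prod_{j\notin I}|f_j|^{2\lambda_j}\,
\bigwedge_{j\in I}\debar|f_j|^{2\lambda_j}}{f_1\cdots f_m}\wedge\varphi ,
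\qquad \real\lambda_j>1 .
\]

\begin{theorem}\label{mellin}
If $f$ defines a complete intersection, then for some $\alpha>0$ the function $\Gamma$ continues holomorphically to $\{\real\lambda_j>-\alpha,\ 1\le j\le m\}$, and $\Gamma(0)=\I(0)$. In particular, $\Gamma(0)=PR^2[1/f].\varphi$ when $m=3$ and $I=\{2,3\}$.
\end{theorem}

For $m=3$ and $I=\{2,3\}$ these are the two main theorems of Samuelsson's paper \cite{S3}. The hypothesis is phrased there as maximal codimension of $V_f$, which near $V_f$ is the same as \eqref{CI}. Away from $V_f$ it has to be read as \eqref{CI}: the proof in \cite{S3} then appeals to results on pairs of functions that define complete intersections, and we show in Section \ref{ex} that both conclusions can fail otherwise.

The theorems are known for all $m$, and our contribution is the proof. The case $m=2$ is in \cite{BGY} and \cite{S2}. Samuelsson, \cite{S}, proved Theorem \ref{mellin} in general, using a Whitney type division lemma for holomorphic forms and an induction over $|I|$. Bj\"ork and Samuelsson, \cite{BS}, proved Theorem \ref{holder} using the same lemma, another induction, and the local structure of Coleff--Herrera currents. L\"ark\"ang and Samuelsson Kalm, \cite{LS}, proved both results for currents of Cauchy--Fantappi\`e--Leray type, again by means of a division lemma. The last two papers also cover singular spaces, which we do not discuss.

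The proof below has no division lemma and no induction over $m$ or $|I|$. It uses no previously constructed current, and the two theorems come from the same inequality, Proposition \ref{box}.

Section \ref{overview} fixes notation, describes the argument, and says which ideas are borrowed. Section \ref{ex} contains the example concerning the hypothesis and is not used afterwards. The proof occupies Sections \ref{lemmas} and \ref{proofs}.

\section{Notation and an outline of the proof}\label{overview}

We write $\N=\{0,1,2,\ldots\}$, and $|b|$ is the sum of the entries of a multiindex $b$. The unit polydisc in $\C^n$ is $\Delta$, Lebesgue measure is $dV$, and $dz=dz_1\wedge\cdots\wedge dz_n$. For $K\subset\{1,\ldots,n\}$ we put $z_K=\prod_{k\in K}z_k$. Exterior products are taken in increasing order of the indices.

Let $Z=\{f_1\cdots f_m=0\}$, which is nowhere dense by \eqref{CI}. We use Hironaka's theorem, \cite{H}, in the following form. Each point of $X$ has a neighborhood $U$ for which there are a complex manifold $\X$ and a proper holomorphic map $\pi\colon\X\to U$, biholomorphic over $U\setminus Z$, such that $\X$ is covered by coordinate polydiscs $\Delta$ in which
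\begin{equation}\label{chart}
\pi^*f_j=u_jz^{a_j},\qquad a_j=(a_{j1},\ldots,a_{jn})\in\N^n,\quad j=1,\ldots,m.
\end{equation}
Here the coordinates are defined near $\bar\Delta$, and the $u_j$ are holomorphic and zero free near $\bar\Delta$.

On $X\setminus Z$ put $t_j=-\log|f_j|^2$. For a tuple $g=(g_1,\ldots,g_m)$ of smooth functions on $\R$ we define
\[
T_I^\varphi(g)=\int_{X\setminus Z}
\frac{\prod_{j\notin I}g_j(t_j)\,\bigwedge_{j\in I}\debar g_j(t_j)}{f_1\cdots f_m}\wedge\varphi .
\]
Since
\begin{equation}\label{dg}
\debar g_j(t_j)=-g_j'(t_j)\,d\bar f_j/\bar f_j ,
\end{equation}
the integrand is bounded if every $g_j$ and $g_j'$ is $O(e^{-t})$ as $t\to+\infty$. Both $\I(\epsilon)$ and $\Gamma(\lambda)$ are integrals of this kind.

We cut the integral smoothly into pieces on which $(t_1,\ldots,t_m)$ stays near a lattice point $\nu$, and show that the pieces are exponentially small in $|\nu|$. On a given piece let $\nu_q$ be the largest entry of $\nu$, so that $f_q$ is essentially the smallest of the functions. One integration by parts on $X$ removes the $\debar$, if there is one, from the $q$th factor. After that, the forms $d\bar f_j/\bar f_j$ produce no pole along $\{\pi^*f_q=0\}$ (Lemma \ref{poles}). The holomorphic denominator is absorbed by integration over the angular variables (Lemma \ref{torus}). What remains is at most a power of $\nu_q$ times a positive power of $e^{-\nu_q}$.

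Several ingredients come from earlier work. The degree argument in Lemma \ref{poles} goes back to \cite{CH}, and it is applied to the same forms in \cite{S3} and \cite{S}. That a factor without $\debar$ can be treated chart by chart, and that Stokes' theorem interchanges the two kinds of factors, is the basis of \cite{S} and \cite{BS}. Lemma \ref{torus} is a version of the classical cancellation behind principal values, see \cite{HL} and \cite{CH}. The device of treating the moduli of the monomials as parameters, while differentiating the units $u_j$, appears in \cite[Section 5]{S2}. Dyadic decomposition is a standard tool of harmonic analysis.

Two points seem to be new. First, we decompose before integrating by parts, so that the factor to be freed from $\debar$ can depend on the piece. This replaces the inductions. Second, we read off the poles from one logarithmic form of top degree, which can be done at generic points of each divisor. This replaces the division lemma.

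\section{An example}\label{ex}

In $\C^3$ let $f=(1+z_1,\,z_1z_2,\,z_1z_3)$ and $I=\{2,3\}$. Then $V_f$ is a point, but \eqref{CI} fails along $\{z_1=0\}$. Take a test function $\rho\geq0$ supported close to $(0,1,1)$ and positive at that point, and let $\varphi=f_1f_2|z_3|^2\rho\,dz\wedge d\bar z_2$. For a constant $c\neq0$ we have
\[
\frac{d\bar f_2}{\bar f_2}\wedge\frac{d\bar f_3}{\bar f_3}\wedge\frac{\varphi}{f_1f_2f_3}
=c\,\frac{\rho\,dV}{|z_1|^2}.
\]
The distribution $\mu|z_1|^{2\mu-2}$ on $\C$ continues holomorphically to $\mu=0$, where it equals $\pi$ times the Dirac mass. Therefore
\[
\Gamma(\lambda)=\frac{\lambda_2\lambda_3}{\lambda_2+\lambda_3}\,F(\lambda),
\]
where $F$ is holomorphic near $0$ and $F(0)\neq0$. So $\Gamma$ is not holomorphic at the origin.

Next let all $\chi_j$ equal a nondecreasing $\chi$ that is $0$ on $[0,1]$ and $1$ on $[2,\infty]$, and put $\tilde\chi(s)=s\chi'(s)$. The substitution $z_1=\sqrt{s}\,w$ gives
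\[
\lim_{s\to0}\I(s,s,\tau s)=c\int\tilde\chi(|wz_2|^2)\,\tilde\chi(|wz_3|^2/\tau)\,\rho(0,z_2,z_3)\,\frac{dV}{|w|^2}.
\]
This is nonzero for $\tau=1$ and zero for large $\tau$, so $\I$ has no limit at the origin. Thus a condition on $V_f$ alone does not suffice for test forms supported far from $V_f$. From now on we assume \eqref{CI}.

\section{Preliminary lemmas}\label{lemmas}

The first lemma is where the complete intersection hypothesis enters.

\begin{lemma}\label{poles}
Let $I\subset\{1,\ldots,m\}$ and let $\psi$ be a holomorphic $(n-|I|)$-form on $U$. In a chart \eqref{chart}, put $J_k=\{j: a_{jk}>0\}$ and $K=\{k:\emptyset\neq J_k\subset I\}$. Then
\[
\omega:=\pi^*\Big(\bigwedge_{j\in I}\frac{df_j}{f_j}\wedge\psi\Big)=\frac{h\,dz}{z_K}
\]
with $h$ holomorphic.
\end{lemma}

\begin{proof}
Since $\pi^*(df_j/f_j)=du_j/u_j+\sum_k a_{jk}\,dz_k/z_k$, the form $z_1\cdots z_n\,\omega$ is holomorphic. It therefore suffices to fix $k\notin K$ and show that $\omega$ is holomorphic near each point of $E=\{z_k=0\}$ at which the other coordinates are nonzero. This is clear if $J_k=\emptyset$, so assume that $J:=J_k\not\subset I$. Put
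\[
\eta=\bigwedge_{j\in I\setminus J}df_j\wedge\psi .
\]
Near such a point $\pi^*f_j$ is zero free for $j\notin J$, so there are holomorphic forms $\beta$ and $\beta'$ with
\[
\omega=\Big(\beta+\beta'\wedge\frac{dz_k}{z_k}\Big)\wedge\pi^*\eta .
\]
Now $\pi(E)\subset V_J$, so by the rank theorem and \eqref{CI} the rank of $\pi|_E$ is everywhere at most
\[
\dim V_J\leq n-|J|<n-|I\cap J|=\deg\eta .
\]
Hence the pullback of $\pi^*\eta$ to $E$ vanishes. This means that each term of $\pi^*\eta$ contains $dz_k$ or is divisible by $z_k$. So $(dz_k/z_k)\wedge\pi^*\eta$ is holomorphic, and so is $\omega$.
\end{proof}

In the second lemma, $re^{i\vartheta}$ stands for $(r_1e^{i\vartheta_1},\ldots,r_ne^{i\vartheta_n})$.

\begin{lemma}\label{torus}
For $b\in\N^n$ there is a constant $C$ such that, for all $\Phi\in C^\infty(\bar\Delta)$ and $r\in(0,1)^n$,
\[
\Big|\int_{[0,2\pi]^n}\frac{\Phi(re^{i\vartheta})}{(re^{i\vartheta})^b}\,d\vartheta\Big|
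\leq C\,\|\Phi\|_{C^{|b|}(\bar\Delta)} .
\]
\end{lemma}

\begin{proof}
The function $H(r)=\int\Phi(re^{i\vartheta})e^{-ib\cdot\vartheta}d\vartheta$ is smooth on $[0,1]^n$. At $r_k=0$, the derivative $\partial_{r_k}^l\big(\Phi(re^{i\vartheta})\big)$ is a trigonometric polynomial in $\vartheta_k$ of degree at most $l$. So if $l<b_k$, then $\partial_{r_k}^lH$ vanishes on the face $r_k=0$, and hence so do its derivatives in the other variables. Taylor's formula, applied to one variable at a time, gives
\[
|H(r)|\leq r^b\sup|\partial^bH|\leq C\,r^b\,\|\Phi\|_{C^{|b|}(\bar\Delta)}. \qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{holder} and \ref{mellin}}\label{proofs}

We first estimate a single piece.

\begin{proposition}\label{box}
Given $I$ and $\varphi\in\D_{n,n-|I|}(X)$, there are $C>0$, $M\in\N$, and $\delta\in(0,1)$ such that
\[
|T_I^\varphi(g)|\leq C\,e^{-\delta|\nu|}\prod_{j=1}^m\|g_j\|_{C^M(\R)}
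\]
whenever $\nu\in\N^m$ and each $g_j$ is smooth with support in $[\nu_j-1,\nu_j+1]$.
\end{proposition}

\begin{proof}
It is enough to fix an index $q$ and consider those $\nu$ for which $\nu_q=\max_j\nu_j$. All choices and constants below are independent of $\nu$ and $g$.

\smallskip
\emph{Step 1: reduction to $q\notin I$.} Suppose that $q\in I$ and put $I'=I\setminus\{q\}$. The $(n,n-1)$-form
\[
\frac{\prod_{j\notin I'}g_j(t_j)\,\bigwedge_{j\in I'}\debar g_j(t_j)}{f_1\cdots f_m}\wedge\varphi
\]
is smooth with compact support in $X\setminus Z$. Its $\debar$ therefore has integral zero, which means that
\[
T_I^\varphi(g)=\pm T_{I'}^{\debar\varphi}(g)+\sum_{j\notin I}\pm T_{I'\cup\{j\}}^{\varphi}(g).
\]
No index set on the right contains $q$. So we may assume that $q\notin I$.

\smallskip
\emph{Step 2: passage to a chart.} By a partition of unity and linearity, we may assume that $\varphi=\bar\psi\wedge\phi$, where $\psi$ is a holomorphic $(n-|I|)$-form on a coordinate neighborhood $U$ as in Section \ref{overview} and $\phi\in\D_{n,0}(U)$. Pull the integral back to $\X$, and take a finite partition of unity on the compact set $\pi^{-1}(\supp\phi)$ subordinate to charts \eqref{chart}. By \eqref{dg} and Lemma \ref{poles}, $T_I^\varphi(g)$ is a finite sum of integrals
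\begin{equation}\label{local}
\int_\Delta\frac{\xi(z)\prod_{j=1}^m\gamma_j\big(-\log|u_j(z)z^{a_j}|^2\big)}{z^{a_1+\cdots+a_m}\,\bar z_K}\,dV .
\end{equation}
Here $\xi\in C_c^\infty(\Delta)$ does not depend on $g$, while $\gamma_j=g_j'$ for $j\in I$ and $\gamma_j=g_j$ for $j\notin I$. By the definition of $K$, and because $q\notin I$,
\begin{equation}\label{K}
\text{each $z_k$ with $k\in K$ divides some $z^{a_j}$, but does not divide $z^{a_q}$.}
\end{equation}
In particular, the denominator in \eqref{local} equals $z^b|z_K|^2$ for some $b\in\N^n$.

\smallskip
\emph{Step 3: the angular variables.} For fixed $r\in(0,1)^n$ put
\[
\Phi_r(z)=\xi(z)\prod_{j=1}^m\gamma_j\big(-\log|u_j(z)|^2-\log r^{2a_j}\big),\qquad z\in\bar\Delta .
\]
This smooth function agrees with the numerator in \eqref{local} on the torus $z=re^{i\vartheta}$. The parameter $r$ only translates the arguments of the $\gamma_j$. So if $M>|b|$, then $\|\Phi_r\|_{C^{|b|}}\leq C\prod_j\|g_j\|_{C^M}$ uniformly in $r$. Moreover, $\Phi_r\equiv0$ unless $r$ belongs to
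\[
B=\big\{r\in(0,1)^n:\ e^{-\nu_j-c}\leq r^{2a_j}\leq e^{-\nu_j+c},\ j=1,\ldots,m\big\},
\]
where $c=1+\max_j\sup_{\bar\Delta}\big|\log|u_j|^2\big|$. By polar coordinates and Lemma \ref{torus}, the modulus of \eqref{local} is at most
\begin{equation}\label{radial}
C\prod_{j=1}^m\|g_j\|_{C^M}\int_B\ \prod_{k\in K}\frac{dr_k}{r_k}\ \prod_{k\notin K}r_k\,dr_k .
\end{equation}

\smallskip
\emph{Step 4: the radial variables.} Let $A\geq1$ be an upper bound for the exponents $a_{jk}$ in our finitely many charts, and let $r\in B$. If $k\in K$, then by the first half of \eqref{K} there is a $j$ with
\[
r_k^2\geq r^{2a_j}\geq e^{-\nu_j-c}\geq e^{-\nu_q-c}.
\]
By the second half of \eqref{K},
\[
\prod_{k\notin K}r_k^{2A}\leq r^{2a_q}\leq e^{-\nu_q+c}.
\]
Hence the integral in \eqref{radial} is at most $(\nu_q+c)^n\,e^{(c-\nu_q)/(2A)}$. Since $\nu_q\geq|\nu|/m$, the proposition follows with any positive $\delta<1/(2mA)$.
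\end{proof}

It remains to add up the pieces.

\begin{proof}[Proof of Theorems \ref{holder} and \ref{mellin}]
Replacing $f$ by $\sigma f$, with $\sigma>0$, changes $\I(\epsilon)$ into $\sigma^{-m}\I(\epsilon/\sigma^2)$ and multiplies $\Gamma(\lambda)$ by $\sigma^{2(\lambda_1+\cdots+\lambda_m)-m}$. So we may assume that $|f_j|\le1$, that is $t_j\geq0$, on $\supp\varphi$.

Take $M$ and $\delta$ from Proposition \ref{box} and fix $\alpha\in(0,\delta)$. For $v\in C^\infty(\R)$ put
\[
\|v\|=\max_{0\le l\leq M}\ \sup_{t\geq-1}\ e^{-\alpha t}|v^{(l)}(t)| .
\]
Choose $\theta\in C_c^\infty((-1,1))$ whose translates $\theta_l(t)=\theta(t-l)$, $l\in\mathbb{Z}$, have sum $1$. For tuples $g$ with all $\|g_j\|$ finite, define
\begin{equation}\label{series}
S(g)=\sum_{\nu\in\N^m}T_I^\varphi(\theta_{\nu_1}g_1,\ldots,\theta_{\nu_m}g_m).
\end{equation}
We have $\|\theta_lv\|_{C^M}\leq Ce^{\alpha l}\|v\|$ for $l\in\N$. By Proposition \ref{box}, the term with index $\nu$ is therefore bounded by $Ce^{-(\delta-\alpha)|\nu|}\prod_j\|g_j\|$. So the series converges, uniformly when the $\|g_j\|$ stay bounded, and $S$ is a multilinear form with
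\begin{equation}\label{bounded}
|S(g)|\leq C\,\|g_1\|\cdots\|g_m\| .
\end{equation}

If in addition all $g_j$ and $g_j'$ are $O(e^{-t})$ on $[0,\infty)$, then $S(g)=T_I^\varphi(g)$. Indeed, the functions $(\theta_0+\cdots+\theta_L)g_j$ and their derivatives are then $O(e^{-t})$ uniformly in $L$. They tend to $g_j$ and $g_j'$ pointwise on $[0,\infty)$, so dominated convergence applies.

\smallskip
\emph{Analytic continuation.} For $\real\lambda_j>1$ we thus have
\[
\Gamma(\lambda)=S(e^{-\lambda_1t},\ldots,e^{-\lambda_mt}).
\]
Each term of this series is an integral over a compact subset of $X\setminus Z$, and is therefore an entire function of $\lambda$. The norms $\|e^{-\lambda_jt}\|$ are locally bounded for $\real\lambda_j>-\alpha$. Hence the series continues $\Gamma$ holomorphically to that region, and $\Gamma(0)=S(1,\ldots,1)$.

\smallskip
\emph{H\"older continuity.} Put $\kappa_j(x)=\chi_j(1/x)$, and for $s\geq0$ let $g_j^s(t)=\kappa_j(se^t)$. Then $g_j^0=1$. For $s>0$ we have $g_j^s(t)=\chi_j(e^{-t}/s)$, and since $\chi_j(0)=0$ this function and its derivative are $O(e^{-t})$.

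With $D=x\,d/dx$, the $l$th derivative of $g_j^s$ is $(D^l\kappa_j)(se^t)$. The operator $D$ only changes sign under $x\mapsto1/x$, so $D^l\kappa_j$ is smooth on $[0,\infty]$. It is therefore bounded and Lipschitz on $[0,\infty)$, and hence
\[
|(D^l\kappa_j)(se^t)-(D^l\kappa_j)(s'e^t)|\leq Ce^{\alpha t}|s-s'|^\alpha .
\]
Consequently
\begin{equation}\label{curve}
\|g_j^s\|\leq C,\qquad \|g_j^s-g_j^{s'}\|\leq C|s-s'|^\alpha,\qquad s,s'\geq0 .
\end{equation}
The function $\epsilon\mapsto S(g_1^{\epsilon_1},\ldots,g_m^{\epsilon_m})$ is thus defined on $[0,\infty)^m$ and equals $\I$ on $(0,\infty)^m$. Denote it again by $\I$. Changing one argument at a time and using \eqref{bounded} and \eqref{curve}, we get
\[
|\I(\epsilon)-\I(\epsilon')|\leq C\sum_{j=1}^m|\epsilon_j-\epsilon_j'|^\alpha,\qquad \epsilon,\epsilon'\in[0,\infty)^m .
\]
Finally, $\I(0)=S(1,\ldots,1)=\Gamma(0)$. This proves both theorems.
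\end{proof}

\begin{thebibliography}{99}

\bibitem{BGY} C.~A. Berenstein, R. Gay, A. Yger, \emph{Analytic continuation of currents and division problems}, Forum Math. {\bf 1} (1989), 15--51.

\bibitem{BS} J.-E. Bj\"ork, H. Samuelsson, \emph{Regularizations of residue currents}, J. Reine Angew. Math. {\bf 649} (2010), 33--54; arXiv:0811.2158.

\bibitem{CH} N.~R. Coleff, M.~E. Herrera, \emph{Les courants r\'esiduels associ\'es \`a une forme m\'eromorphe}, Lecture Notes in Math. {\bf 633}, Springer, Berlin, 1978.

\bibitem{HL} M. Herrera, D. Lieberman, \emph{Residues and principal values on complex spaces}, Math. Ann. {\bf 194} (1971), 259--294.

\bibitem{H} H. Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero. I, II}, Ann. of Math. (2) {\bf 79} (1964), 109--203, 205--326.

\bibitem{LS} R. L\"ark\"ang, H. Samuelsson Kalm, \emph{Various approaches to products of residue currents}, J. Funct. Anal. {\bf 264} (2013), 118--138; arXiv:1005.2056.

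\bibitem{P} M. Passare, \emph{A calculus for meromorphic currents}, J. Reine Angew. Math. {\bf 392} (1988), 37--56.

\bibitem{PT} M. Passare, A. Tsikh, \emph{Defining the residue of a complete intersection}, in: Complex analysis, harmonic analysis and applications (Bordeaux, 1995), Pitman Res. Notes Math. Ser. {\bf 347}, Longman, Harlow, 1996, 250--267.

\bibitem{S2} H. Samuelsson, \emph{Regularizations of products of residue and principal value currents}, J. Funct. Anal. {\bf 239} (2006), 566--593; arXiv:math/0511483.

\bibitem{S3} H. Samuelsson, \emph{The residue current of a codimension three complete intersection}, preprint, 2006; arXiv:math/0608788.

\bibitem{S} H. Samuelsson, \emph{Analytic continuation of residue currents}, Ark. Mat. {\bf 47} (2009), 127--141; arXiv:0709.1597.

\end{thebibliography}

\end{document}
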